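\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Decay and Intermediate Asymptotics for Critical and Supercritical Aggregation Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bedrossian's theorems on aggregation equations and Patlak-Keller-Segel models with linear or porous medium diffusion. These state that small solutions, and equi-integrable ones in the critical case, decay in $L^\infty$ at the rate of the diffusion equation, and that such solutions approach its self-similar solution at explicit rates. We obtain the decay from two energy estimates, one for the critical norm and one for level sets. The velocity field is never differentiated, so Calder\'on-Zygmund theory, higher $L^p$ bounds and Alikakos iteration all drop out. A pointwise bound on the gradient of the kernel replaces its symmetry, monotonicity and smoothness.
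\end{abstract}

\section{Introduction}
A population which disperses locally and attracts itself at a distance is commonly described by
\begin{equation}\label{eq:ADD}
\left\{
\begin{array}{l}
u_t+\nabla\cdot(u\,\nabla\K\ast u)=\Delta u^m,\\[2pt]
0\le u(0)=u_0\in L^1(\R^d;(1+\abs{x}^2)dx)\cap L^\infty(\R^d).
\end{array}
\right.
\end{equation}
The Newtonian and Bessel potentials give the Patlak-Keller-Segel models of chemotaxis. Throughout, $d\ge2$ and $1\le m\le 2-2/d$. The exponent $m=2-2/d$ is called \emph{critical} and the smaller ones \emph{supercritical}. In this range concentrated solutions can blow up \cite{Sugiyama,BCL,BRB}, whereas dilute ones are expected to spread like solutions of $u_t=\Delta u^m$.

For the Bessel potential, convergence to the Barenblatt solution was studied by Luckhaus and Sugiyama \cite{LS} and later by Mizuno and Ogawa \cite{MO}. Bedrossian \cite{B11} treated the whole range of $m$ and a general class of kernels, with rates. His results are Theorems \ref{thm:decay}--\ref{thm:infinite} below, and they were later applied to solutions of large mass \cite{B15}. Other approaches use additional structure. When $m=1$ one has Duhamel's formula \cite{BDEF,CCS,CGYZ,KS}. At the critical exponent, decay has recently been obtained from Aronson-B\'enilan estimates for the Newtonian potential \cite{EFS}, and from the JKO scheme for the Newtonian and Bessel potentials \cite{LM}.

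Most of the work in \cite{B11} goes into the $L^\infty$ decay. There the drift term is integrated by parts and controlled by Calder\'on-Zygmund estimates for rescaled kernels. The $L^p$ norms are then bounded, once for small data and once for equi-integrable solutions. Morrey's inequality bounds the velocity, with separate arguments for $\nabla\K\in L^1$ and $\nabla\K\notin L^1$. Finally, an Alikakos iteration lemma is invoked.

We replace this chain by one observation, Lemma \ref{lem:peak}: \emph{a high peak of the rescaled solution carries a definite amount of the critical Lebesgue norm}. Both smallness and equi-integrability forbid such a peak. The same argument covers every $m$ and every kernel, and the only iteration in it is the summation of a geometric series.

The tools are classical. Propagation of a small critical norm goes back to \cite{CPZ,Sugiyama}, and the pointwise bound on the velocity is Hedberg's \cite{Hedberg}. The level-set method is that of De Giorgi and Stampacchia \cite{Stampacchia}. Perthame and Vasseur \cite{PV} applied it to Keller-Segel type systems, and theirs is the closest precedent for \S\ref{sec:decay}. Taking the supremum in time of the measure of a level set is a device from linear parabolic theory; see \cite[Chapter 4]{WYW}. Our contribution is to combine these so that the estimate closes directly at the critical norm. To pass from decay to asymptotics we keep the strategy of \cite{B11}, which perturbs the entropy method of \cite{CT,Otto,DD}, and carry it out in a single lemma.

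We write $\norm{\cdot}_p$ for the norm of $L^p(\R^d)$ and $f^*$ for the Hardy-Littlewood maximal function. The positive constants $c,C$ depend only on $d$, $m$ and the number $\kappa$ in \eqref{eq:K}. Constants hidden in $\lesssim$ may also depend on the kernel, the solution and $\delta$, but never on time.

\subsection{Statement of Results}
\begin{definition}
A kernel $\K\in W^{1,1}_{loc}(\R^d)$ is \emph{of Newtonian type} if, for some $\kappa>0$,
\begin{equation}\label{eq:K}
\abs{\nabla\K(x)}\le\kappa\abs{x}^{1-d}\quad\text{for a.e. }x.
\end{equation}
\end{definition}
This class contains the \emph{admissible} kernels of \cite{B11,BRB}; see Lemma \ref{lem:adm}.

A \emph{weak solution} on $[0,T_\star)$ is a distributional solution $u\ge0$ of \eqref{eq:ADD} such that, for each $T<T_\star$,
\[
u\in C([0,T];L^1((1+\abs{x}^2)dx))\cap L^\infty((0,T)\times\R^d),\qquad \nabla u^m\in L^2((0,T)\times\R^d).
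\]
Its mass $M=\norm{u(t)}_1$ is constant, and we assume $M>0$. Like \cite{B11}, we take the local theory as given: for admissible $\K$ there is a weak solution on a maximal interval $[0,T_\star)$, and $T_\star=\infty$ if this solution is bounded \cite{BRB,BR}. This is used only for the last sentence of Theorem \ref{thm:decay}(i).

Set
\begin{equation}\label{eq:exponents}
\beta=\frac1{d(m-1)+2},\qquad q=\frac{d(2-m)}2\in[1,d/2],\qquad\text{so that}\qquad d-\beta^{-1}=2(q-1)\ge0 .
\end{equation}
The critical case is $q=1$. The self-similar solution of $u_t=\Delta u^m$ with mass $M$, that is, the heat kernel or the Barenblatt solution, is
\[
\U(t,x;M)=(t/\beta)^{-d\beta}\,\theta_M\big((t/\beta)^{-\beta}x\big),\qquad
\theta_M(\eta)=
\begin{cases}
M(2\pi)^{-d/2}e^{-\abs{\eta}^2/2},& m=1,\\
\big(a_M-\frac{m-1}{2m}\abs{\eta}^2\big)_+^{1/(m-1)},& m>1,
\end{cases}
\]
where $a_M$ is fixed by $\norm{\theta_M}_1=M$.

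\begin{theorem}[Decay]\label{thm:decay}
Let $\K$ be of Newtonian type and let $u$ be a weak solution on $[0,T_\star)$.
\begin{itemize}
\item[(i)] There is $\epsilon_0=\epsilon_0(d,m,\kappa)>0$ such that $\norm{u_0}_1+\norm{u_0}_q<\epsilon_0$ implies
\begin{equation}\label{eq:decay}
\norm{u(t)}_\infty\lesssim(1+t)^{-d\beta},\qquad 0\le t<T_\star .
\end{equation}
In particular, for admissible $\K$ the maximal solution is global.
\item[(ii)] The bound \eqref{eq:decay} also holds if $m=2-2/d$, $T_\star=\infty$ and
\begin{equation}\label{eq:equi}
\lim_{k\to\infty}\ \sup_{t\ge0}\int\Big(u(t,x)-k(1+t/\beta)^{-d\beta}\Big)_+dx=0 .
\end{equation}
\end{itemize}
\end{theorem}

In the next two theorems $\K$ is of Newtonian type, $u$ is a global weak solution satisfying \eqref{eq:decay}, and we ask for which $\rho$
\begin{equation}\label{eq:rate}
t^{d\beta(1-\frac1p)}\norm{u(t)-\U(t;M)}_p\lesssim(1+t)^{-\frac{\beta}{p}\rho}\qquad\text{for all }t>0,\ 1\le p<\infty .
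\end{equation}

\begin{theorem}[Asymptotics for Finite Length-Scales]\label{thm:finite}
Let $\nabla\K\in L^1$. If $m<2-2/d$, then \eqref{eq:rate} holds with $\rho=1$. If $m=2-2/d$, it holds with $\rho=1-\delta$ for every $\delta>0$.
\end{theorem}

\begin{theorem}[Asymptotics for Infinite Length-Scales]\label{thm:infinite}
Let $\nabla\K(x)=\mathcal O(\abs{x}^{-\gamma})$ as $\abs x\to\infty$, where $\gamma\in[d-1,d]$. If $\gamma=d-1$, assume $m<2-2/d$. Then \eqref{eq:rate} holds with $\rho=\min(1,1+\gamma-\beta^{-1}-\delta)$ for every $\delta>0$.
\end{theorem}

\begin{remark}
The arXiv version of \cite{B11} prints the exponent in \eqref{eq:equi} as $+d\beta$. This is a misprint. The condition is identified and used there as equi-integrability of the rescaled solution, which is \eqref{eq:equi}. With the other sign, the bounded stationary solutions of \cite{BCL} would be counterexamples.
\end{remark}

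\begin{remark}
If $q>1$, the mass need not be small in (i). Indeed, $\lambda u(\lambda t,\lambda^{q/d}x)$ solves \eqref{eq:ADD} for a rescaled kernel which satisfies \eqref{eq:K} with the same $\kappa$. Its initial $L^q$ norm is unchanged, and its mass $\lambda^{1-q}M$ tends to zero as $\lambda\to\infty$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:infinite} allows $\delta=0$ when $\gamma<d$ and $\gamma\ne\beta^{-1}$.
\end{remark}

\subsection{Outline of Proof}
As in \cite{CT,B11}, we pass to the variables
\begin{equation}\label{eq:vars}
e^\tau=(1+t/\beta)^\beta,\qquad \eta=e^{-\tau}x,\qquad\theta(\tau,\eta)=e^{d\tau}u(t,x).
\end{equation}
Then $\theta(0)=u_0$, $\norm{\theta(\tau)}_1=M$, and
\begin{equation}\label{eq:theta}
\partial_\tau\theta=\nabla\cdot(\nabla\theta^m+\eta\theta-b\theta),\qquad b(\tau,\eta)=e^{(\beta^{-1}-1)\tau}(\nabla\K\ast u)(t,x).
\end{equation}
The estimate \eqref{eq:decay} says exactly that $\theta$ is bounded. For convex $\Phi$, multiplying \eqref{eq:theta} by $\Phi'(\theta)$ gives
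\begin{equation}\label{eq:chain}
\frac d{d\tau}\int\Phi(\theta)=-\int\Phi''(\theta)\nabla\theta\cdot(\nabla\theta^m-b\theta)+d\int\big(\theta\Phi'(\theta)-\Phi(\theta)\big).
\end{equation}
In \S\ref{sec:decay} we use this with $\Phi(s)=s^q$ and with $\Phi(s)=(s-k)_+^2$. The idea is the following. Near a maximum of height $L$ the diffusivity is about $L^{m-1}$, while the drift is at most of order $L^{m/2}$. The peak should therefore have width at least $L^{m/2-1}=L^{-q/d}$, and hence volume at least of order $L^{-q}$. Lemma \ref{lem:peak} makes this precise.

For the asymptotics, let $h(s)=s^m/(m-1)$ if $m>1$ and $h(s)=s\log s$ if $m=1$. The entropy and its production are
\[
H(f)=\int h(f)+\tfrac12\abs\eta^2f,\qquad I(f)=\int_{\{f>0\}}\frac{\abs{\nabla f^m+\eta f}^2}{f}.
\]
Along \eqref{eq:theta},
\begin{equation}\label{eq:entropy}
\frac d{d\tau}H(\theta)=-I(\theta)+\int b\cdot(\nabla\theta^m+\eta\theta).
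\end{equation}
In \S\ref{sec:finite} we turn any decay rate for $\norm{b}_\infty$ into a convergence rate. Theorems \ref{thm:finite} and \ref{thm:infinite} then reduce to estimating a convolution. The identities \eqref{eq:chain} and \eqref{eq:entropy} are justified for weak solutions in Lemma \ref{lem:weak}.

We quote three inequalities, none of which involves the kernel or the evolution. The first two are the maximal inequality $\norm{f^*}_{q+1}\le C\norm f_{q+1}$ and the Sobolev inequality
\begin{equation}\label{eq:sobolev}
\norm f_2\le C\norm{\nabla f}_{2d/(d+2)},\qquad f\in L^2(\R^d);
\end{equation}
see \cite{Stein}. The third is Gross's logarithmic Sobolev inequality and its extension to $m>1$.

\begin{theorem}[\cite{Gross,CT,Otto,DD}]\label{thm:LSI}
If $f\ge0$ is bounded, has mass $M$ and finite second moment, and $f^{m-1/2}\in H^1(\R^d)$, then $H(f)-H(\theta_M)\le\frac12I(f)$.
\end{theorem}

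\section{Decay Estimates}\label{sec:decay}
Young's inequality and $m\ge1$ turn \eqref{eq:chain} into
\begin{equation}\label{eq:energy}
\frac d{d\tau}\int\Phi(\theta)\le-\frac12\int\Phi''(\theta)\,\theta^{m-1}\abs{\nabla\theta}^2+\frac12\int\Phi''(\theta)\,\theta^{3-m}\abs b^2+d\int\big(\theta\Phi'(\theta)-\Phi(\theta)\big).
\end{equation}
The following bound is all that this section needs to know about the drift.

\begin{lemma}[Hedberg's inequality]\label{lem:drift}
At every time, $\abs b^2\le C\norm\theta_q^{2-m}(\theta^*)^m$.
\end{lemma}
\begin{proof}
By \eqref{eq:K} and \eqref{eq:vars}, $\abs b\le\kappa e^{(\beta^{-1}-d)\tau}\,\abs\cdot^{1-d}\ast\theta$, and the exponential is at most $1$ by \eqref{eq:exponents}. Split the convolution at radius $r$. Summing over dyadic annuli inside, and using H\"older's inequality and $q<d$ outside, we get
\[
\abs b\le C\big(r\,\theta^*+r^{1-d/q}\norm\theta_q\big).
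\]
Choose $r=(\norm\theta_q/\theta^*)^{q/d}$ and recall that $q/d=1-m/2$.
\end{proof}

\begin{lemma}[A small critical norm stays small]\label{lem:small}
There are $C_1,y_1>0$, depending only on $d,m,\kappa$, with the following property. If $Y:=\max(\norm{u_0}_q^q,C_1M)<y_1$, then $\norm{\theta(\tau)}_q^q\le Y$ for all $\tau$.
\end{lemma}
\begin{proof}
For $q=1$ this is conservation of mass, so let $q>1$. Put
\[
y=\int\theta^q,\qquad P=\int\theta^{q+1},\qquad D=\int\theta^{q+m-3}\abs{\nabla\theta}^2 .
\]
Lemma \ref{lem:drift}, the bound $\theta\le\theta^*$ and the maximal inequality give
\begin{equation}\label{eq:driftLq}
\int\theta^{q+1-m}\abs b^2\le Cy^{2/d}\int(\theta^*)^{q+1}\le Cy^{2/d}P .
\end{equation}
Applying \eqref{eq:sobolev} to $\theta^{(q+1)/2}$, and then H\"older's inequality, gives
\[
P\le C\norm{\theta^{(2-m)/2}\,\theta^{(q+m-3)/2}\nabla\theta}_{2d/(d+2)}^2\le Cy^{2/d}D .
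\]
Hence \eqref{eq:energy} with $\Phi(s)=s^q$ yields
\[
y'\le\big(Cy^{2/d}-cy^{-2/d}\big)P+d(q-1)y .
\]
Choose $y_1$ so that the bracket is at most $-1$ for $y\le y_1$. Choose $C_1$ so that $(d(q-1)+1)s^q\le s^{q+1}+C_1s$ for all $s\ge0$. Then $y'\le C_1M-y$ whenever $y\le y_1$, so $y$ cannot rise above $Y$.
\end{proof}

The next lemma is the main step. It assumes no smallness.

\begin{lemma}[High peaks carry critical norm]\label{lem:peak}
Let $\theta$ be defined on $[0,T]$. With suprema taken over $\tau\in[0,T]$, set
\[
L=\sup\norm{\theta(\tau)}_\infty,\qquad N=\sup\norm{\theta(\tau)}_q,\qquad\mu(k)=\sup\big|\{\theta(\tau)>k\}\big| .
\]
If $L\ge\max(1,2\norm{u_0}_\infty)$, then
\begin{equation}\label{eq:peak}
(1+N^q)\,L^q\mu(L/2)\ge c_0,\qquad c_0=c_0(d,m,\kappa)>0 .
\end{equation}
\end{lemma}
\begin{proof}
Fix $k\ge L/2$ with $\mu(k)>0$, and note that $\mu(k)\le M/k$. Let $w=(\theta-k)_+$ and $E=\int w^2$, so that $E(0)=0$. By Lemma \ref{lem:drift}, $\abs b^2\le CN^{2-m}L^m$. On the set $\{w>0\}$ we have $L/2\le\theta\le L$. Since $L\ge1$, \eqref{eq:energy} with $\Phi(s)=(s-k)_+^2$ gives
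\[
E'\le-cL^{m-1}\norm{\nabla w}_2^2+C(1+N^{2-m})L^3\mu(k).
\]
By \eqref{eq:sobolev} and H\"older's inequality, $E\le C\mu(k)^{2/d}\norm{\nabla w}_2^2$. Therefore
\[
E'\le-cL^{m-1}\mu(k)^{-2/d}E+C(1+N^{2-m})L^3\mu(k).
\]
The coefficients do not depend on time and $E(0)=0$, so on $[0,T]$
\[
E\le A^2\mu(k)^{1+2/d},\qquad A^2:=C(1+N^{2-m})L^{4-m}.
\]
Chebyshev's inequality now gives
\[
(\ell-k)^2\mu(\ell)\le A^2\mu(k)^{1+2/d},\qquad \ell\ge k\ge L/2,
\]
which is also true when $\mu(k)=0$. In terms of $r(k)=\mu(k)^{1/d}$, this says that raising the level from $k$ to $k+2^{d/2}Ar(k)$ at least halves $r$. Start at $k=L/2$ and repeat. The increments sum to at most $2^{1+d/2}Ar(L/2)$, so $\mu$ vanishes at the level $L/2+2^{1+d/2}Ar(L/2)$. By the definition of $L$,
\[
L/2\le2^{1+d/2}A\,\mu(L/2)^{1/d}.
\]
Squaring gives $1\le C(1+N^{2-m})L^{2-m}\mu(L/2)^{2/d}$. Raising this to the power $d/2$ gives \eqref{eq:peak}.
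\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
It suffices to bound the number $L$ of Lemma \ref{lem:peak} independently of $T$.

(i) For small $\epsilon_0$, Lemma \ref{lem:small} gives $N^q\le Y$. By Chebyshev's inequality the left side of \eqref{eq:peak} is then at most $2^q(1+Y)Y$, which is less than $c_0$ if $\epsilon_0$ is small enough. Hence $L<\max(1,2\norm{u_0}_\infty)$.

(ii) Here $q=1$ and $N=M$, so the left side of \eqref{eq:peak} is at most
\[
4(1+M)\sup_{\tau\ge0}\norm{(\theta(\tau)-L/4)_+}_1 .
\]
By \eqref{eq:vars} and \eqref{eq:equi}, this is less than $c_0$ as soon as $L$ exceeds some $L_0$ independent of $T$. Hence $L\le\max(1,2\norm{u_0}_\infty,L_0)$.
\end{proof}

\section{Finite Length-Scales}\label{sec:finite}
Both convergence theorems follow from the next lemma.

\begin{lemma}[From the velocity to the rate]\label{lem:rate}
Let $u$ be a global weak solution satisfying \eqref{eq:decay} and
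\begin{equation}\label{eq:velocity}
\norm{\nabla\K\ast u(t)}_\infty\lesssim(1+t)^{-\nu\beta}.
\end{equation}
If $\sigma:=1+\nu-\beta^{-1}$ is positive and different from $1$, then \eqref{eq:rate} holds with $\rho=\min(1,\sigma)$.
\end{lemma}
\begin{proof}
Apply the change of variables \eqref{eq:vars} to $u(\beta+\cdot)$. Then $e^\tau=(t/\beta)^\beta$ for $t\ge\beta$, and $\U$ becomes exactly $\theta_M$. By \eqref{eq:theta} and \eqref{eq:velocity}, $\sqrt M\norm{b(\tau)}_\infty\le g(\tau):=Be^{-\sigma\tau}$ for some $B>0$. Let $F(\tau)=H(\theta(\tau))-H(\theta_M)$, which is nonnegative by Lemma \ref{lem:CK}. By \eqref{eq:entropy} and the Cauchy-Schwarz inequality,
\[
F'\le-I+g\sqrt I .
\]
Let $z$ solve $z'=-z+g$ with $z(0)=B+\sqrt{2F(0)}$. Then $z\ge g$ because $g$ decreases, and $z\lesssim e^{-\rho\tau}$ because $\sigma\neq1$. Using $g\sqrt I\le\frac g{2z}I+\frac{gz}2$ and then Theorem \ref{thm:LSI}, we obtain
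\[
F'\le-\Big(2-\frac gz\Big)F+\frac{gz}2 .
\]
The function $z^2/2$ satisfies this linear inequality with equality and starts above $F$. Thus $F\le z^2/2$, and Lemma \ref{lem:CK} gives
\[
\norm{u(t)-\U(t;M)}_1=\norm{\theta(\tau)-\theta_M}_1\lesssim z(\tau)\lesssim(1+t)^{-\beta\rho},\qquad t\ge\beta .
\]
For $t<\beta$ the left side is at most $2M$. Interpolating with $\norm{u(t)-\U(t;M)}_\infty\lesssim t^{-d\beta}$ gives \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Since $\norm{\nabla\K\ast u}_\infty\le\norm{\nabla\K}_1\norm u_\infty$, the bound \eqref{eq:velocity} holds for every $\nu\le d$. If $m<2-2/d$, take $\nu=d$, so that $\sigma=2q-1>1$. If $m=2-2/d$, take $\nu=d-\delta$ with $0<\delta<1$, so that $\sigma=1-\delta$.
\end{proof}

\section{Infinite Length-Scales}
\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $\nu=\gamma$ if $\gamma<d$, and let $\nu\in[d-1,d)$ be arbitrary if $\gamma=d$. The hypothesis at infinity and \eqref{eq:K} give $\abs{\nabla\K(x)}\lesssim\abs x^{-\nu}$ on all of $\R^d$. Splitting the convolution at radius $R=(1+t)^\beta$, we find
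\[
\norm{\nabla\K\ast u(t)}_\infty\lesssim R^{d-\nu}\norm{u(t)}_\infty+R^{-\nu}M\lesssim(1+t)^{-\nu\beta}.
\]
In either case, therefore, \eqref{eq:velocity} holds with exponent $\gamma-\delta$ for every $\delta>0$. Moreover,
\[
1+\gamma-\beta^{-1}=(\gamma-d+1)+2(q-1)>0,
\]
since the two terms are nonnegative and, by assumption, not both zero. So Lemma \ref{lem:rate} applies with $\sigma=1+\gamma-\beta^{-1}-\delta$ for all small $\delta$. The estimate for larger $\delta$ is weaker.
\end{proof}

\section{Appendix}
For completeness we prove three routine facts used above.

Among other conditions, an admissible kernel in \cite{B11,BRB} is radial, is $C^3$ away from the origin, and satisfies $\abs{D^3\K}\lesssim\abs x^{-d-1}$. Both papers also state and use that $\nabla\K\in L^{d/(d-1),\infty}$. We read this as part of admissibility. It is needed to exclude kernels such as $-\abs x^2$, which confine the solution.

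\begin{lemma}\label{lem:adm}
Admissible kernels are of Newtonian type.
\end{lemma}
\begin{proof}
Write $\K(x)=\psi(\abs x)$. Integrating $\abs{\psi'''(r)}\lesssim r^{-d-1}$ twice from infinity gives $\psi'(r)=a_1r+a_0+\mathcal O(r^{1-d})$ on $(0,\infty)$. Since $\nabla\K\in L^{d/(d-1),\infty}$, we must have $a_0=a_1=0$.
\end{proof}

The next lemma and its proof are standard in the entropy method; compare \cite{CT,Otto}.

\begin{lemma}[Csisz\'ar-Kullback inequality]\label{lem:CK}
If $f\ge0$ is bounded, with mass $M$ and finite second moment, then
\[
\norm{f-\theta_M}_1^2\le\frac8m\Big(\int\theta_M^{2-m}\Big)\big(H(f)-H(\theta_M)\big).
\]
\end{lemma}
\begin{proof}
The function $h'(\theta_M)+\abs\eta^2/2$ is constant on $\{\theta_M>0\}$ and is no smaller elsewhere. Its integral against $f-\theta_M$ is therefore nonnegative. Since $h''(s)=ms^{m-2}$ is positive and decreasing, Taylor's formula gives
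\[
H(f)-H(\theta_M)\ge\int h(f)-h(\theta_M)-h'(\theta_M)(f-\theta_M)\ge\frac m2\int_{\{f<\theta_M\}}\theta_M^{m-2}(\theta_M-f)^2 .
\]
Now apply the Cauchy-Schwarz inequality to $\norm{f-\theta_M}_1=2\int_{\{f<\theta_M\}}(\theta_M-f)$.
\end{proof}

For a weak solution, each truncation $(\theta-\epsilon)_+$ is a Lipschitz function of $\theta^m$, and so belongs to $L^2(0,T;H^1)$. This defines $\nabla\theta$ on $\{\theta>0\}$, and all integrals containing $\nabla\theta$ are taken over that set. By truncation, a positive power of $\theta$ has the expected weak gradient whenever the latter is locally integrable. The argument below uses the chain rule of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{lem:weak}
For weak solutions, \eqref{eq:chain} holds for $\Phi(s)=(s-k)_+^2$ with $k>0$, and for $\Phi(s)=s^q$ if $q>1$. The identity \eqref{eq:entropy} holds as well. In each case the differentiated quantity is absolutely continuous and all terms are locally integrable in time. Moreover, $\theta^{m-1/2}\in H^1$ for a.e.\ $\tau$.
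\end{lemma}
\begin{proof}
On $[0,T]$ the functions $\theta$ and $b$ are bounded, and so is the second moment. Hence $J=\nabla\theta^m+\eta\theta-b\theta$ lies in $L^2((0,T)\times\R^d)$, and $\partial_\tau\theta=\nabla\cdot J\in L^2(0,T;H^{-1})$.

Suppose first that $\Phi$ is convex, $C^1$ and piecewise $C^2$, and vanishes near $0$. Then $\Phi'(\theta)\in L^2(0,T;H^1)$. By convexity, $\int\Phi(\theta(\tau+s))-\int\Phi(\theta(\tau))$ lies between the integrals of $\theta(\tau+s)-\theta(\tau)$ against $\Phi'(\theta(\tau))$ and against $\Phi'(\theta(\tau+s))$. Dividing by $s$ and letting $s\to0$ gives
\[
\frac d{d\tau}\int\Phi(\theta)=-\int J\cdot\nabla\Phi'(\theta).
\]
This is \eqref{eq:chain}, after integrating $-\eta\theta\cdot\nabla\Phi'(\theta)=-\eta\cdot\nabla(\theta\Phi'(\theta)-\Phi(\theta))$ by parts. In particular $(s-k)_+^2$ is covered.

Next let $(\Phi,p)$ be $(s^q/(q-1),q)$ or $(h,m)$, so that $\Phi''(s)=ps^{p-2}$. In both cases $\Phi(\theta)\in L^1$; for $\theta\log\theta$ this follows from the second moment. Define $\Phi_\epsilon(0)=0$ and $\Phi_\epsilon'(s)=\Phi'(\max(s,\epsilon))$. Up to a linear function, which does not matter because mass is conserved, $\Phi_\epsilon$ is of the type just treated. Thus
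\[
\Big[\int\Phi_\epsilon(\theta)\Big]_{\tau_1}^{\tau_2}=-p\iint_{\{\theta>\epsilon\}}\Big(m\theta^{p+m-3}\abs{\nabla\theta}^2-\theta^{p-1}b\cdot\nabla\theta\Big)+d\iint(\theta^p-\epsilon^p)_+ .
\]
The function $\theta^{p+1-m}\abs b^2$ is integrable, by \eqref{eq:driftLq} if $p=q$ and trivially if $p=m$. Also, $\Phi_\epsilon\downarrow\Phi$ as $\epsilon\downarrow0$. By Young's inequality, $\iint_{\{\theta>\epsilon\}}\theta^{p+m-3}\abs{\nabla\theta}^2$ therefore stays bounded. Monotone and dominated convergence now give \eqref{eq:chain} for $\Phi$.

For $p=m$ this shows that $\abs{\nabla\theta^m}^2/\theta$ is integrable. Hence $\theta^{m-1/2}\in H^1$ for a.e.\ $\tau$, and $\abs\eta\abs{\nabla\theta^m}$ and $\abs\eta\abs J$ are integrable. Using $d\int\theta^m=-\int\eta\cdot\nabla\theta^m$, and testing \eqref{eq:theta} with cut-offs of $\abs\eta^2/2$, we obtain
\[
\frac d{d\tau}\int h(\theta)=-\int J\cdot\frac{\nabla\theta^m}\theta,\qquad\frac d{d\tau}\int\frac{\abs\eta^2}2\theta=-\int J\cdot\eta .
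\]
The sum of these is \eqref{eq:entropy}.
\end{proof}

\end{document}
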